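# The small-mass limit for stochastic wave systems with matrix-valued friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Smoluchowski–Kramers approximation for systems of stochastic wave equations whose friction is a coercive, possibly non-symmetric matrix depending on the local value of the solution. In every space dimension $d$, finite-energy solutions are tight, and their limit points solve a quasilinear parabolic system with a noise-induced drift. For $d\le2$ the limit is unique and the convergence has the optimal rate $\sqrt\mu$. For $d\ge3$, convergence holds as long as the limit is regular, and we show that it can fail in the energy class. We also prove a small-mass limit for space-time white noise at thermal equilibrium, where the noise-induced drift is formally infinite.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$ be a smooth bounded domain. We study the limit $\mu\to0$ of the $\mathbb R^r$-valued system
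$$
du=v\,dt,\qquad \mu\,dv=\big[\Delta u+f(u)-\gamma(u)v\big]dt+\sigma(u)\,dW,\qquad u|_{\partial\mathcal O}=0, \tag{1}
$$
where $\gamma(u)=\gamma(u(t,x))$ is an $r\times r$ matrix.

### Previous results

For finitely many degrees of freedom, Hottovy, McDaniel, Volpe and Wehr [HMVW] identified the limit for general matrix friction. For (1), three cases were known.

* **Constant friction.** Convergence is due to Cerrai and Freidlin [CF]; see also [S], [Z]. Bréhier and Lei [BL] recently obtained rates, of any order below $1/2$ in $\mu$ for additive trace-class noise.
* **Scalar state-dependent friction.** Cerrai and Xi [CX] proved convergence for trace-class noise, without a rate. Their proof, like its extensions [GV], [LJW], rests on the identity $\gamma(u)\partial_tu=\partial_tg(u)$. This identity fails for systems, and [CX] singles out the matrix case as requiring a different analysis.
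* **Matrix friction that is constant in space.** Cerrai and Debussche [CD] treated systems in which one matrix, depending on the whole function $u(t,\cdot)$, acts at every point $x$. They take data in $H^3\times H^2$, and state that their method cannot handle the local friction $\gamma(u(t,x))$.

To our knowledge, the local matrix case was open even for $d=1$. We also know of no rate and no white-noise result for (1) with state-dependent friction, even when $r=1$.

### Setting

Write $H=L^2(\mathcal O;\mathbb R^r)$ and $V=H^1_0(\mathcal O;\mathbb R^r)$. We use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and $\|\cdot\|_m$ for the $L^m$ norm. The noise is $\sigma(u)dW=\sum_k\sigma_k(x,u(t,x))\,d\beta_k$, with independent Brownian motions $\beta_k$. Fix $T>0$ and assume:

* **(H1)** $\gamma\in C_b^2(\mathbb R^r;\mathbb R^{r\times r})$ and $\xi\cdot\gamma(y)\xi\ge\gamma_0|\xi|^2$, with $\gamma_0>0$.
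* **(H2)** $f:\mathbb R^r\to\mathbb R^r$ is Lipschitz.
* **(H3)** $\sigma:\mathcal O\times\mathbb R^r\to\ell^2(\mathbb N;\mathbb R^r)$ is measurable, bounded, and Lipschitz in $y$ uniformly in $x$. For $u\in V$, we have $\sigma(u)\in H^1_0(\mathcal O;\ell^2)$ and $\|\nabla\sigma(u)\|\le C(1+\|\nabla u\|)$.

The $H^1_0$ condition on the noise is also assumed in [CD]. The scalar result [CX] does not need it.

A *solution of (1)* is an adapted process $(u,v)$, on some stochastic basis, which has paths in $C([0,T];V\times H)$ and satisfies (1) in $H\times H^{-1}$. Solutions exist (Section 2), and our results apply to all of them. The initial data are deterministic and satisfy
$$
\sup_\mu\big(\|\nabla u_0^\mu\|^2+\mu\|v_0^\mu\|^2\big)<\infty,\qquad \|u_0^\mu-u_0\|\to0. \tag{2}
$$

Put $A=\gamma^{-1}$ and $B=A\sigma$. Let $\Sigma(x,y)$ solve the Lyapunov equation $\gamma\Sigma+\Sigma\gamma^{\mathsf T}=\sum_k\sigma_k\sigma_k^{\mathsf T}$, and set $S_i=\sum_{j,l}(\partial_lA_{ij})\Sigma_{jl}$. The limit system is
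$$
du=\big[A(u)(\Delta u+f(u))+S(u)\big]dt+B(u)\,dW,\qquad u(0)=u_0. \tag{3}
$$
An *energy solution* of (3) is an adapted solution with paths in $C([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;H^2)$.

Let $\mathcal X=C([0,T];H)\cap L^2(0,T;V)$. We write $X_\mu=O_P(a_\mu)$ if $X_\mu/a_\mu$ is bounded in probability, uniformly for small $\mu$.

### Results

**Theorem 1.** *Assume (H1)–(H3), and let $(u_\mu,v_\mu)$ be solutions of (1) satisfying (2).*

**(a) Every dimension.** *We have $\sup_{t\le T}\|\nabla u_\mu(t)\|=O_P(1)$. Along any sequence $\mu\to0$, the laws of $u_\mu$ are tight in $\mathcal X$. Every limit point in law of $(u_\mu,W)$ is an energy solution of (3).*

**(b) Dimensions $d\le2$.** *On every stochastic basis, (3) has a unique energy solution $\bar u$. With $\delta_\mu=\|u_0^\mu-u_0\|$,*
$$
\|u_\mu-\bar u\|_{L^2(0,T;V)}=O_P\big(\sqrt\mu+\delta_\mu\big),\qquad \sup_{t\le T}\|u_\mu-\bar u\|=O_P\big(\sqrt{\mu\log(1/\mu)}+\delta_\mu\big).
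$$
*Neither rate can be improved.*

**(c) Dimensions $d\ge3$, while the limit is regular.** *Assume also that $\sigma\in C_b^2(\overline{\mathcal O}\times\mathbb R^r;\ell^2)$. Let $\tau\le T$ be a stopping time and $\bar u$ an energy solution on $[0,\tau]$, both for the filtration of $W$, with $\int_0^\tau\|\Delta\bar u\|_d^2\,dt<\infty$ a.s. Then*
$$
\sup_{t\le\tau}\|u_\mu-\bar u\|+\|u_\mu-\bar u\|_{L^2(0,\tau;V)}\to0\quad\text{in probability}.
$$
*Such a solution exists, with $\tau>0$ a.s., whenever $u_0\in V\cap W^{2,m}$ for some $m>d+2$.*

**(d) The restriction $d\le2$ in (b) is necessary.** *Let $d\ge3$, $r=2$ and $f=\sigma=0$. There are a smooth $\gamma$ satisfying (H1) and a datum $u_0\in V$ for which (3) has several energy solutions. Moreover, there are masses $\mu_n\to0$ and solutions of (1), with zero initial velocity and smooth initial positions converging to $u_0$ in $V$, that do not converge in $\mathcal X$.*

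The data in (d) depend on $\mu$, as is allowed in both [CX] and [CD]. We do not decide whether convergence can fail for fixed data.

Our second result concerns space-time white noise. Then $\sum_k\sigma_k\sigma_k^{\mathsf T}$ is infinite and (3) has no classical meaning. Take $\mathcal O=(0,1)$, let $\gamma\in C_b^\infty$ satisfy (H1), and let $f=-\nabla U$ with $U\in C_b^\infty(\mathbb R^r)$. Let $W$ be a cylindrical Wiener process on $H$, and impose the fluctuation–dissipation relation $\sigma=(\gamma+\gamma^{\mathsf T})^{1/2}$.

Let $(e_j)$ be an orthonormal basis of $H$ of Dirichlet eigenfunctions, with $-\Delta e_j=\lambda_je_j$ in increasing order, and let $\Pi_n$ project on the first $n$ of them. The system
$$
du=v\,dt,\qquad\mu\,dv=\Pi_n\big[\Delta u+f(u)-\gamma(u)v\big]dt+\Pi_n\sigma(u)\,dW,\qquad u,v\in\Pi_nH,
$$
preserves the Gibbs measure $\pi_n\propto\exp\big(-\frac12\|\nabla u\|^2-\int U(u)\,dx-\frac\mu2\|v\|^2\big)$. Let $u_{\mu,n}$ be the corresponding stationary solution.

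Let $\nu_0$ be the law of the Brownian bridge, and let $\nu\propto e^{-\int U(u)dx}\nu_0$. Write $\mathrm D$ for the gradient in $H$. Let $\mathbb D$ be the closure of the cylindrical $C_b^\infty$ functions for the squared norm $\int(F^2+\|\mathrm DF\|^2)\,d\nu$. The form
$$
\mathfrak a(F,\Phi)=\int\langle\mathrm DF,A(u)\mathrm D\Phi\rangle\,d\nu,\qquad F,\Phi\in\mathbb D,
$$
is closed and sectorial, because $A$ is bounded and coercive. It defines the generator $\mathcal L$ of a contraction semigroup on $L^2(\nu)$ by $\mathfrak a(F,\Phi)=-\int\Phi\,\mathcal LF\,d\nu$.

**Theorem 2.** *As $\mu\to0$ and $n\to\infty$, with no relation between them, $u_{\mu,n}$ converges in law in $C([0,T];H)$ to the stationary Markov process with marginal $\nu$ and semigroup $e^{t\mathcal L}$.*

In particular, one may first remove the cutoff along a subsequence at fixed $\mu$, and then let $\mu\to0$. No counterterm is needed.

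### Method

The main obstacle in Theorem 1 is a uniform estimate. System (3) is not in divergence form, and its natural estimate is in $H^1$. But the wave energy receives an Itô input of size $1/\mu$.

We subtract from the velocity a thermal part that solves an ordinary SDE at each point $x$. Switching off its noise at large values makes this part bounded, with no use of spatial regularity. We then split $u$ at frequency $\mu^{-1/2}$. A corrector removes the singular term at low frequencies, and the damping absorbs it at high frequencies.

Subtracting an Ornstein–Uhlenbeck part is a familiar device for SPDEs. Our correctors are pointwise versions of those in the perturbed test function method [PSV], [CD]. The example in (d) exploits the instability of a scale-invariant singularity, in the spirit of [JS]. Theorem 2 combines a resolvent argument of the kind used in homogenization [PV] with forward–backward martingales [LZ]. See [B] for finite-dimensional results at equilibrium.

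## 2. Preliminaries

Put $\varepsilon=\sqrt\mu$, which we assume small. Constants $C,c>0$ do not depend on $\varepsilon$. The symbol $M$ denotes a continuous local martingale that may change from line to line. By (H1), $A\in C_b^2$ and $\xi\cdot A\xi\ge\kappa|\xi|^2$ for some $\kappa>0$. We write $A'(y)[\xi]$ for the derivative in the direction $\xi$.

Product rules for inner products are justified by applying them to the first $n$ eigenmodes and letting $n\to\infty$. In the wave energy, the two unbounded terms cancel before the limit is taken.

**Existence for (1).** Itô's formula and the Burkholder–Davis–Gundy inequality bound the Galerkin approximations $(u^n,v^n)$ in $L^2(\Omega;L^\infty(0,T;V\times H))$. The equation controls their time increments, so they are tight in $C([0,T];H\times H^{-1})$. After a Skorokhod representation, the friction term $\langle v^n,\gamma(u^n)^{\mathsf T}\phi\rangle$ passes to the limit, because the first factor converges weakly in $H$ and the second strongly. The other terms are standard. The limit solves a linear wave equation with forcing in $L^2(0,T;H)$ and Hilbert–Schmidt noise, so it is continuous in $V\times H$.

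**Lemma 3.** *Let $X,Z,\Lambda\ge0$ be adapted processes depending on $\mu$, with $X$ continuous and*
$$dX+Z\,dt\le\Lambda X\,dt+dM.$$
*If $X(0)\le a_\mu$ and $\int_0^T\Lambda\,dt=O_P(1)$, then $\sup_tX+\int_0^TZ\,dt=O_P(a_\mu)$.*

*Proof.* With $\Gamma_t=\exp(-\int_0^t\Lambda)$, we have
$$0\le\Gamma_tX_t+\int_0^t\Gamma Z\,ds\le a_\mu+\int_0^t\Gamma\,dM.$$
The right side is a nonnegative local martingale. Its supremum exceeds $Ka_\mu$ with probability at most $1/K$. ∎

**The quadratic corrector.** Define
$$
\Theta(y,\xi)=\int_0^\infty A'(y)\big[e^{-t\gamma(y)}\xi\big]\,e^{-t\gamma(y)}\xi\,dt .
$$
Since $|e^{-t\gamma}|\le e^{-\gamma_0t}$ and $|\partial_ye^{-t\gamma}|\le Cte^{-\gamma_0t}$, this is a quadratic map of $\xi$ with coefficients in $C_b^1$. We have
$$
\partial_\xi\Theta(y,\xi)[\gamma(y)\xi]=A'(y)[\xi]\xi,\qquad S(x,y)=\sum_k\Theta(y,\sigma_k(x,y)). \tag{4}
$$
The first identity follows by differentiating $\Theta(y,e^{-s\gamma}\xi)$ at $s=0$. The second follows from $\Sigma=\sum_k\int_0^\infty e^{-t\gamma}\sigma_k\sigma_k^{\mathsf T}e^{-t\gamma^{\mathsf T}}dt$. In particular, $S$ is bounded and Lipschitz in $y$.

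**Smoothing.** Let $J=(1-\varepsilon^2\Delta)^{-1}$, with Dirichlet conditions. It is a contraction on $V$ and on every $L^m$. By the spectral theorem,
$$
\varepsilon\|\nabla J\phi\|\le\|\phi\|,\qquad\|(1-J)\phi\|\le\|\phi\|,\qquad \|(1-J)\phi\|\le\varepsilon\|\nabla\phi\|, \tag{5}
$$
where the last bound is for $\phi\in V$.

Finally, fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

## 3. The uniform estimate

We drop the subscript $\mu$. Put $\chi(\xi)=\chi_0(\sqrt\varepsilon\,|\xi|)$, so that
$$
|\nabla\chi|\le C\sqrt\varepsilon,\qquad 0\le 1-\chi(\xi)\le4\varepsilon|\xi|^2. \tag{6}
$$
Given the solution $u$, define the thermal part $p$ by
$$
dp=-\varepsilon^{-2}\gamma(u)p\,dt+\varepsilon^{-1}\chi(p)\sigma(u)\,dW,\qquad p(0)=0. \tag{7}
$$
Set
$$
G=\|\nabla u\|,\qquad P=\|\nabla p\|,\qquad N=\big\||p|\,|\nabla u|\big\|.
$$

**Lemma 4.** *Equation (7) has a solution with paths in $C([0,T];V)$. For every $m<\infty$,*
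$$
|p|\le\varepsilon^{-1/2},\qquad\sup_t\mathbb E\|p(t)\|_m^m\le C_m,\qquad\sup_t\|p(t)\|^2=O_P(\log(1/\varepsilon)). \tag{8}
$$
*Moreover,*
$$
d(\varepsilon^2P^2)\le\big[-\gamma_0P^2+C(1+G^2+N^2)\big]dt+dM. \tag{9}
$$

*Proof.* First replace $\gamma(u)p$ in (7) by $\chi(p/2)\gamma(u)p$, and localize so that $G$ is bounded. The coefficients are then Lipschitz on $H$. They map $V$ into $H^1_0$, with norm at most $C_\varepsilon(1+G+P)$. Hence the Picard iterates converge in $L^2(\Omega;C([0,T];H))$ and stay bounded in $L^2(\Omega\times(0,T);V)$. The limit solves the equation with $V$-valued integrals, so it is continuous in $V$.

For almost every $x$, the process $p(\cdot,x)$ solves the corresponding equation in $\mathbb R^r$. Where $|p|>\varepsilon^{-1/2}$, the noise vanishes and $|p|$ is nonincreasing. Thus $|p|\le\varepsilon^{-1/2}$, and the modification of the drift is inactive.

For $m\ge2$, Itô's formula at fixed $x$ gives
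$$\varepsilon^2\tfrac d{dt}\mathbb E|p|^m\le-m\gamma_0\mathbb E|p|^m+C_m\mathbb E|p|^{m-2}.$$
This proves the moment bound. For small fixed $a>0$, the drift of $X=e^{a\|p\|^2}$ is at most
$$\varepsilon^{-2}aX\big(C-(2\gamma_0-Ca)\|p\|^2\big)\le C\varepsilon^{-2}.$$
Lemma 3, applied to $X+\varepsilon^{-2}$, gives $\sup_tX=O_P(\varepsilon^{-2})$. This proves (8).

Finally, Itô's formula in $V$ gives
$$
d(\varepsilon^2P^2)\le\big[-2\gamma_0P^2+CPN+\|\nabla(\chi(p)\sigma(u))\|^2\big]dt+dM.
$$
By (6) and (H3), the last squared norm is at most $C(\varepsilon P^2+1+G^2)$. This gives (9). ∎

Let $q=v-p/\varepsilon$ and $Q=\|q\|$. Then
$$
du=(q+p/\varepsilon)\,dt,\qquad\varepsilon^2dq=\big[\Delta u+f(u)-\gamma(u)q\big]dt+(1-\chi(p))\sigma(u)\,dW. \tag{10}
$$
Split $u=w+h$, where $w=Ju$ and $h=-\varepsilon^2\Delta w\in V$. Define $D\ge0$ by
$$
D^2=\|\Delta w\|^2+\varepsilon^{-2}\|\nabla h\|^2=\langle\Delta u,\Delta w\rangle .
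$$

**Proposition 5.** *In every dimension,*
$$
\sup_{t\le T}\big(G^2+\varepsilon^2Q^2\big)+\int_0^T\big(Q^2+P^2+D^2+N^2\big)dt=O_P(1).
$$

*Proof.* Write $R=1+G^2+N^2+\|p\|_4^4$.

*Step 1: the wave energy.* Let $E_0=\frac12(G^2+\varepsilon^2Q^2)$. Its Itô correction is $\frac12\varepsilon^{-2}\|(1-\chi(p))\sigma(u)\|^2$, which is at most $C\|p\|_4^4$ by (6). Hence (10) gives
$$
dE_0\le\big[\varepsilon^{-1}\langle\nabla u,\nabla p\rangle-\gamma_0Q^2+C(1+G)Q+C\|p\|_4^4\big]dt+dM. \tag{11}
$$

*Step 2: cancelling the singular term.* Let $\zeta=\varepsilon A(u)p$. Then $\zeta\in V$ and $\|\nabla\zeta\|\le C\varepsilon(P+N)$. In $H$ we have
$$
d\zeta=\big[-p/\varepsilon+A'(u)[p]p+\varepsilon A'(u)[q]p\big]dt+\chi(p)B(u)\,dW.
$$
Let $E_1=-\langle\Delta w,\zeta\rangle=\langle\nabla w,\nabla\zeta\rangle$. Since $\Delta J$ is bounded on $H$,
$$
dE_1=\Big[\langle\nabla Jv,\nabla\zeta\rangle-\varepsilon^{-1}\langle\nabla w,\nabla p\rangle-\big\langle\Delta w,\,A'(u)[p]p+\varepsilon A'(u)[q]p\big\rangle\Big]dt+dM.
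$$
The singular terms here and in (11) add up to $\varepsilon^{-1}\langle\nabla h,\nabla p\rangle\le DP$. By (5), $\|\nabla Jv\|\le(Q+P)/\varepsilon$. Also $\varepsilon|p|\le\sqrt\varepsilon$. The drift of $E_0+E_1$ is therefore at most
$$
-\gamma_0Q^2+DP+C(Q+P)(P+N)+CD\big(\|p\|_4^2+\sqrt\varepsilon\,Q\big)+C(1+G)Q+C\|p\|_4^4 .
$$
By Young's inequality, for any $\alpha>0$ and all $\varepsilon$ small depending on $\alpha$,
$$
d(E_0+E_1)\le\Big[-\frac{\gamma_0}2Q^2+\frac\alpha4D^2+C_\alpha(P^2+R)\Big]dt+dM. \tag{12}
$$

*Step 3: recovering $D$.* Let $E_2=\langle q,h\rangle=-\varepsilon^2\langle q,\Delta w\rangle$. By (10),
$$
dE_2=\big[-D^2-\langle f(u)-\gamma(u)q,\Delta w\rangle+\langle q,(1-J)v\rangle\big]dt+dM.
$$
By (5), $\|(1-J)v\|\le Q+P$. Hence
$$
dE_2\le\big[-\tfrac12D^2+C_1(Q^2+P^2+R)\big]dt+dM. \tag{13}
$$

*Step 4: the Lyapunov functional.* Fix $\alpha\le\frac14$ with $\alpha C_1\le\gamma_0/4$, and set
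$$
\mathcal E=1+E_0+E_1+\alpha E_2+K\varepsilon^2P^2 .
$$
We have $|E_2|\le\varepsilon QG$ and $|E_1|\le C\varepsilon PG+C\sqrt\varepsilon\,G^2$. For $K$ large and $\varepsilon$ small, $\mathcal E$ is therefore comparable to $1+G^2+\varepsilon^2Q^2+\varepsilon^2P^2$. Enlarging $K$ if necessary, (9), (12) and (13) give
$$
d\mathcal E+c\,(Q^2+P^2+D^2+N^2)\,dt\le CR\,dt+dM. \tag{14}
$$

*Step 5: absorbing $N$.* We use the Gagliardo–Nirenberg inequality $\|\phi\|_{2d/(d-1)}^2\le C\|\phi\|\|\phi\|_{H^1}$, where the exponent is $\infty$ if $d=1$. Together with Hölder's inequality and $\|w\|_{H^2}\le CD$, it gives
$$
N^2\le2\varepsilon^{-1}\|\nabla h\|^2+2\big\||p|\,|\nabla w|\big\|^2\le2\varepsilon D^2+C\|p\|_{2d}^2\,GD.
$$
Insert this on the right of (14). For small $\varepsilon$ we obtain
$$
d\mathcal E+\tfrac c2(Q^2+P^2+D^2+N^2)\,dt\le C\big(1+\|p\|_4^4+\|p\|_{2d}^4\big)\mathcal E\,dt+dM.
$$
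By (2), $\mathcal E(0)$ is bounded. Lemma 3 and (8) finish the proof. ∎

## 4. The corrected equation and proof of Theorem 1(a)

Define
$$
Y=u+\varepsilon^2A(u)v+\varepsilon^2\Theta(u,p),\qquad g=A(u)(\Delta w+f(u))+S(u).
$$
Then $Y-u=\zeta+\varepsilon^2b$, where $b=A(u)q+\Theta(u,p)$. Since $\varepsilon|p|^2\le1$,
$$
\|b\|\le C(Q+\|p\|_4^2),\qquad\varepsilon\|b\|\le C(\varepsilon Q+1). \tag{15}
$$
By (5), (8) and Proposition 5, it follows that
$$
\sup_t\big(\|Y-u\|+\|h\|\big)=O_P\big(\varepsilon\sqrt{\log(1/\varepsilon)}\big). \tag{16}
$$

**Lemma 6.** *When tested against any $\phi\in V\cap L^\infty$,*
$$
dY=\big[g+\operatorname{div}(A(u)\nabla h)+\rho\big]dt+\big[B(u)+\eta\big]dW,
$$
*where $|\eta|\le C\varepsilon|p|$ and*
$$
|\rho|\le C\big(|\nabla h|^2+\varepsilon^2|q|^2\big)+C\big(|\nabla w||\nabla h|+\varepsilon|p||q|+\varepsilon|p|^2+\varepsilon|p|^3\big). \tag{17}
$$

*Proof.* The process $A(u)^{\mathsf T}\phi$ takes values in $V$, and its time derivative takes values in $H$. The product rule for $\langle v,A(u)^{\mathsf T}\phi\rangle$ gives, in the tested sense,
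$$
d\big(u+\varepsilon^2A(u)v\big)=\big[A(u)(\Delta u+f(u))+\varepsilon^2A'(u)[v]v\big]dt+B(u)\,dW.
$$
Here
$$A(u)\Delta u=A(u)\Delta w+\operatorname{div}(A(u)\nabla h)-\sum_jA'(u)[\partial_ju]\partial_jh.$$
By Itô's formula at fixed $x$ and (4),
$$
\varepsilon^2d\Theta(u,p)=\big[-A'(u)[p]p+\chi(p)^2S(u)+\varepsilon^2\partial_y\Theta(u,p)[v]\big]dt+\eta\,dW,
$$
with $\eta_k=\varepsilon\chi(p)\,\partial_\xi\Theta(u,p)[\sigma_k(u)]$. Adding the two identities gives the equation, with
$$
\rho=-\sum_jA'(u)[\partial_ju]\partial_jh+\big(\varepsilon^2A'(u)[v]v-A'(u)[p]p\big)-(1-\chi(p)^2)S(u)+\varepsilon^2\partial_y\Theta(u,p)[v].
$$
The bound (17) follows from $u=w+h$, $\varepsilon v=p+\varepsilon q$, $\varepsilon|p|\le1$ and (6). ∎

**Proof of (a).** The $H^1$ bound is part of Proposition 5. That proposition and (8) also give
$$
\int_0^T\|\rho\|_1\,dt=O_P(\varepsilon),\qquad\int_0^T\big(\|\nabla h\|^2+\|\eta\|^2\big)dt=O_P(\varepsilon^2),\qquad\int_0^T\|g\|^2dt=O_P(1).
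$$
Fix $s>1+d/2$. By Lemma 6 and (16),
$$
u(t)=u_0^\mu+\int_0^tg\,dt'+\int_0^tB(u)\,dW+\mathcal R_\mu(t), \tag{18}
$$
where $\sup_t\|\mathcal R_\mu(t)\|_{H^{-s}}\to0$ in probability.

*Tightness.* The first three terms on the right of (18) are bounded in probability in $C^{1/4}([0,T];H)$. So, along any sequence $\mu\to0$, $u$ is tight in $C([0,T];H^{-s})$. Interpolation with the bound in $L^\infty(0,T;V)$ gives tightness in $C([0,T];H)$.

Since $h\to0$ in probability in $\mathcal X$, the process $w$ is also tight in $C([0,T];H)$. It is bounded in probability in $L^2(0,T;H^2)$. The inequality $\|\nabla\phi\|^2\le\|\phi\|\|\Delta\phi\|$, applied to differences, shows that $w$ is tight in $\mathcal X$. Hence so is $u$.

*Identification.* Take a subsequence converging in law, and a Skorokhod representation on which $(u_n,W_n)\to(u,W)$ almost surely. Then $W$ is a Wiener process for the filtration of $(u,W)$. Also $w_n=(1-\mu_n\Delta)^{-1}u_n\to u$ in $L^2(0,T;V)$. By Proposition 5 and lower semicontinuity, $u\in L^\infty(0,T;V)\cap L^2(0,T;H^2)$ almost surely.

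For $\phi\in C_c^\infty$, strong convergence in $L^2(0,T;V)$ gives
$$
\langle A(u_n)\Delta w_n,\phi\rangle=-\langle\nabla w_n,\nabla(A(u_n)^{\mathsf T}\phi)\rangle\longrightarrow\langle A(u)\Delta u,\phi\rangle\quad\text{in }L^1(0,T).
$$
The other drift terms converge by continuity. The stochastic integrals converge in probability, because the driving processes converge uniformly and the integrands converge in $L^2$ in time [DGT, Lemma 2.1]. Passing to the limit in (18) gives (3). ∎

## 5. Proof of Theorem 1(b)

For $d\le2$, the inequalities of Ladyzhenskaya and Agmon give
$$
\|\phi\|_4^2\le C\|\phi\|\|\phi\|_{H^1},\qquad\|J\phi\|_\infty\le C\|J\phi\|^{1/2}\|\Delta J\phi\|^{1/2}\le C\varepsilon^{-1}\|\phi\|. \tag{19}
$$
In particular, every energy solution satisfies $\int_0^T\|\nabla\bar u\|_4^4\,dt<\infty$.

**Uniqueness.** Let $\tilde u,\bar u$ be energy solutions and let $z=\tilde u-\bar u$. The drift of $z$ is $A(\bar u)\Delta z$ plus a term bounded pointwise by $C|z|(1+|\Delta\tilde u|+|f(\tilde u)|)$. Integrating by parts,
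$$
\tfrac12d\|z\|^2+\kappa\|\nabla z\|^2dt\le C\big[\|\nabla\bar u\|_4\|z\|_4\|\nabla z\|+(1+\|\Delta\tilde u\|)\|z\|_4^2\big]dt+dM.
$$
By (19) and Young's inequality,
$$d\|z\|^2\le C\big(1+\|\nabla\bar u\|_4^4+\|\Delta\tilde u\|^2\big)\|z\|^2dt+dM.$$
The proof of Lemma 3 gives $z=0$.

Weak existence follows from (a). By the Yamada–Watanabe theorem [K], the solution $\bar u$ exists on every stochastic basis, and its law does not depend on the basis.

**The rate.** Now put $z=JY-\bar u$ and $k=J(u-Y)=-J\zeta-\varepsilon^2Jb$. Then
$$
w-\bar u=z+k,\qquad u-\bar u=z+k+h. \tag{20}
$$
By (5) and (19),
$$
\|\nabla k\|\le C\varepsilon(P+N+\|b\|),\qquad\|k\|_4^4\le C\varepsilon^4\big(\|p\|_4^4+\varepsilon^2\|b\|^4\big),
$$
$$
\|h\|_4^4\le C\varepsilon^4G^2D^2,\qquad\|\nabla w\|_4^4\le CG^2D^2 .
$$
Define $\ell\ge1$ by
$$
\ell^2=1+G^2+Q^2+P^2+N^2+D^2+\|p\|_4^4+\|\nabla w\|_4^4+\|\nabla\bar u\|_4^4+\varepsilon^{-4}\big(\|k\|_4^4+\|h\|_4^4\big).
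$$
Proposition 5, (8) and (15) show that $\int_0^T\ell^2dt=O_P(1)$. Moreover,
$$
\|\nabla k\|+\|\nabla h\|\le C\varepsilon\ell,\qquad\|k\|_4+\|h\|_4\le C\varepsilon\ell^{1/2},\qquad\|g\|\le C\ell. \tag{21}
$$

Let $\bar g$ be the drift of $\bar u$. By (19) and duality, $J$ maps $L^1$ into $H$. Lemma 6 therefore gives the following identity in $H$:
$$
dz=\big[(g-\bar g)+(J-1)g+J\operatorname{div}(A(u)\nabla h)+J\rho\big]dt+\big[J(B(u)+\eta)-B(\bar u)\big]dW.
$$
We estimate each term in Itô's formula for $\|z\|^2$.

*The main term.* The difference $g-\bar g$ equals $A(\bar u)\Delta(z+k)$ plus a term bounded pointwise by $C|z+k+h|(1+|\Delta w|+|f(u)|)$. Integrating by parts and using (21),
$$
\begin{aligned}
\langle g-\bar g,z\rangle\le{}&-\kappa\|\nabla z\|^2+C\varepsilon\ell\|\nabla z\|+C\big(\|\nabla z\|+\varepsilon\ell\big)\ell^{1/2}\|z\|_4\\
&+C\ell\big(\|z\|_4+\varepsilon\ell^{1/2}\big)\|z\|_4 .
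\end{aligned}
$$

*The smoothing errors.* By (5) and (21),
$$
|\langle g,(J-1)z\rangle|+|\langle A(u)\nabla h,\nabla Jz\rangle|\le C\varepsilon\ell\|\nabla z\|.
$$

*The remainder.* The first bracket in (17) has $L^1$ norm at most $C\varepsilon^2\ell^2$. The second has $L^{4/3}$ norm at most $C\varepsilon\ell^{3/2}$. By (19),
$$
|\langle\rho,Jz\rangle|\le C\varepsilon\ell^2\|z\|+C\varepsilon\ell^{3/2}\|z\|_4 .
$$

*The noise.* By (5) and (H3), $\|(J-1)B(u)\|\le C\varepsilon(1+G)$. Hence
$$
\|J(B(u)+\eta)-B(\bar u)\|\le C(\|z\|+\varepsilon\ell).
$$

We add these bounds. By Young's inequality, all terms other than $-\kappa\|\nabla z\|^2$ sum to at most
$$\tfrac\kappa4\|\nabla z\|^2+C\ell\|z\|_4^2+C\ell^2(\|z\|^2+\varepsilon^2).$$
By (19), $C\ell\|z\|_4^2\le\frac\kappa4\|\nabla z\|^2+C'\ell^2\|z\|^2$. Therefore
$$
d\|z\|^2+\kappa\|\nabla z\|^2dt\le C\ell^2\big(\|z\|^2+\varepsilon^2\big)dt+dM.
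$$
By (2) and (5), $\|z(0)\|\le\delta_\mu+C\varepsilon$. Lemma 3, applied to $\|z\|^2+\varepsilon^2$, gives $\|z\|_{\mathcal X}=O_P(\varepsilon+\delta_\mu)$. Both rates now follow from (20), (21) and (16).

**Optimality.** Take $r=1$, $\gamma=1$, $f=0$, noise $e_1\,d\beta$ and zero data, where $e_1$ is the first Dirichlet eigenfunction. Then $u_\mu=X(t)e_1$ and $\bar u=\bar X(t)e_1$, with $\sup_t|X|=O_P(1)$.

Let $Z(t)=\int_0^te^{-(t-s)/\mu}d\beta(s)$. Variation of constants gives $\mu\dot X=Z+O_P(\mu)$, uniformly in time. The function $y=X+\mu\dot X-\bar X$ solves $\dot y=-\lambda_1y+\lambda_1\mu\dot X$. Integration by parts gives $y=O_P(\mu)$. Hence $X-\bar X=-Z+O_P(\mu)$.

The process $\mu^{-1/2}Z(\mu\,\cdot)$ is an Ornstein–Uhlenbeck process whose law does not depend on $\mu$. So $\|Z\|_{L^2(0,T)}$ has exact order $\sqrt\mu$, and $\sup_{t\le T}|Z|$ has exact order $\sqrt{\mu\log(1/\mu)}$. ∎

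## 6. Proof of Theorem 1(c)

**Weak–strong uniqueness.** Let $u$ be any energy solution driven by the same $W$, and put $z=u-\bar u$ on $[0,\tau]$. The drift of $z$ is $A(u)\Delta z$ plus a term bounded by $C|z|(1+|\bar u|+|\Delta\bar u|)$. Since $B\in C_b^2$,
$$
|\nabla(B(u)-B(\bar u))|\le C|\nabla z|+C|z|(1+|\nabla\bar u|).
$$
Sobolev's inequality gives $\||z|\phi\|\le C\|\nabla z\|\|\phi\|_d$. Elliptic regularity gives $\|\bar u\|_{W^{2,d}}\le C\|\Delta\bar u\|_d$. Itô's formula for $\|\nabla z\|^2$ therefore yields
$$
d\|\nabla z\|^2+\kappa\|\Delta z\|^2dt\le C\big(1+\|\Delta\bar u\|_d^2\big)\|\nabla z\|^2dt+dM.
$$
Hence $u=\bar u$ on $[0,\tau]$.

**Convergence.** By (a), the laws of $(u_\mu,W,\bar u(\cdot\wedge\tau),\tau)$ are tight along any sequence $\mu\to0$. The joint law of the last three components is fixed. So in any limit point, $(\bar u,\tau)$ is the same functional of $W$ as before.

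The first component of the limit is an energy solution driven by $W$, so it equals $\bar u$ on $[0,\tau]$. The error in (c) is a continuous function of these variables. It therefore converges to zero in law, hence in probability.

**Local existence.** We use a standard truncation argument; compare [AV]. Let $\mathcal Y_t$ be the space of
$$y\in L^m(0,t;W^{2,m}\cap V)\cap C([0,t];C^1(\overline{\mathcal O}))\quad\text{with }y(0)=0.$$
The linear equation $dy=(A(u_0)\Delta y+F)dt+\Psi\,dW$, $y(0)=0$, has a unique solution, and uniformly for $t\le1$,
$$
\mathbb E\|y\|_{\mathcal Y_t}^m\le C\,\mathbb E\int_0^t\Big(\|F\|_m^m+\|\Psi\|_{W_0^{1,m}(\mathcal O;\ell^2)}^m\Big)ds. \tag{22}
$$
To see this, first solve $dy_1=\Delta y_1dt+\Psi dW$ by stochastic maximal regularity [NVW, Theorems 1.1 and 1.2]. Then solve for $y-y_1$ by maximal $L^m$ regularity for strongly elliptic Dirichlet systems with continuous coefficients [DHP, Theorem 8.2]. The trace space $W^{2-2/m,m}$ embeds in $C^1$ because $m>d+2$.

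The function $\bar u=u_0+y$ solves (3) when $\Psi=B(u_0+y)$ and
$$
F=\big(A(u_0+y)-A(u_0)\big)\Delta y+A(u_0+y)\big(\Delta u_0+f(u_0+y)\big)+S(u_0+y).
$$
Consider the ball of radius $\lambda\le1$ in $\mathcal Y_t$, and measure $(F,\Psi)$ in the space-time norms of (22). On this ball, $y\mapsto(F,\Psi)$ is bounded by $C(\lambda^2+t^{1/m})$ and has Lipschitz constant $C(\lambda+t^{1/m})$.

Multiply $(F,\Psi)$ at time $s$ by $\chi_0(\|y\|_{\mathcal Y_s}/\lambda)$. The resulting map is globally Lipschitz, with constant $C(\lambda+t^{1/m}/\lambda)$. Choose $\lambda$ small and then $t$ small. By (22), the contraction principle gives an adapted solution of the truncated equation.

Let $\tau$ be the minimum of $t$ and the first time that $\|y\|_{\mathcal Y_s}$ reaches $\lambda/2$. Then $\tau>0$ almost surely, and $u_0+y$ is the required solution on $[0,\tau]$. ∎

## 7. Proof of Theorem 1(d)

Write $u=(a,\psi)$ and take
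$$
\gamma(a,\psi)=\begin{pmatrix}1&0\\-\tanh\psi&1\end{pmatrix}.
$$
This satisfies (H1) with $\gamma_0=\frac12$. System (3) becomes
$$
\partial_ta=\Delta a,\qquad\partial_t\psi=\Delta\psi+(\partial_ta)\tanh\psi. \tag{23}
$$
Both (23) and (1) are invariant under $\psi\mapsto-\psi$.

Assume $0\in\mathcal O$, and fix $t_0\le T$ with $\{|x|\le3\sqrt{t_0}\}\subset\mathcal O$. By domain monotonicity and scaling, the Dirichlet heat kernel satisfies
$$
e^{t\Delta}(x,y)\ge ct^{-d/2}\qquad\text{for }|x|,|y|\le2\sqrt t,\quad t\le t_0. \tag{24}
$$

**The first component.** Let $\phi=K|x|^{-2}$, with $K$ to be chosen. Take $t_0>t_n\downarrow0$. Choose $\phi_n\in C_c^\infty(\mathcal O\setminus\{0\})$ such that $0\le\phi_n\le\phi$, $\phi_n\to\phi$ almost everywhere, and $\phi_n=\phi$ for $\sqrt{t_n}\le|x|\le2\sqrt{t_0}$.

Since $d\ge3$, we have $|x|\phi\in L^2$, and Hardy's inequality gives
$$\|\phi-\phi_n\|_{H^{-1}}\le C\big\||x|(\phi-\phi_n)\big\|\to0.$$
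So $a_0^n=\Delta^{-1}\phi_n$ converges to $a_0=\Delta^{-1}\phi$ in $H_0^1$.

For $a^n=e^{t\Delta}a_0^n$, the function $\partial_ta^n=e^{t\Delta}\phi_n$ is bounded and nonnegative. Applying (24) on the annulus $\sqrt t\le|y|\le2\sqrt t$ gives
$$
\partial_ta^n(t,x)\ge cK/t\qquad\text{for }|x|\le\sqrt t,\quad t_n\le t\le t_0. \tag{25}
$$

**A subsolution.** Let $\theta=(1-|x|^2/t)_+$ and $\underline\psi=\theta^2$. The function $\underline\psi$ is locally $C^{1,1}$ for $t>0$. Where $\theta>0$,
$$
t(\partial_t-\Delta)\underline\psi=2\theta(1-\theta)+4d\theta-8(1-\theta)\le(4d+10)\theta-8\le\frac{(4d+10)^2}{32}\,\underline\psi .
$$
Also $\tanh\underline\psi\ge\underline\psi/2$. By (25), we can fix $K$, independently of $n$, so that $\underline\psi$ is a subsolution of the second equation in (23), with $a=a^n$, on $[t_n,t_0]$.

**The second component.** Let $\psi_0^n=L\chi_0\big(|x|/(2\sqrt{t_n})\big)$, with $L$ a constant. Then
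$$\|\nabla\psi_0^n\|^2=CL^2t_n^{(d-2)/2}\to0.$$
Since $\partial_ta^n$ is bounded, (23) has a unique energy solution $(a^n,\psi^n)$ with data $(a_0^n,\psi_0^n)$, and the comparison principle applies to $\psi^n$. Thus $\psi^n\ge0$, and then $\psi^n(t)\ge e^{t\Delta}\psi_0^n$.

By (24), for $L$ large and independent of $n$, we have $\psi^n(t_n,x)\ge1$ when $|x|\le\sqrt{t_n}$. Comparison gives
$$
\psi^n\ge\underline\psi\quad\text{on }[t_n,t_0]\times\mathcal O.
$$

**Conclusion.** For fixed $n$, part (a) and uniqueness show that deterministic solutions of (1), with position $(a_0^n,\psi_0^n)$ and zero velocity, converge in $\mathcal X$ to $(a^n,\psi^n)$ as $\mu\to0$. Choose $\mu_n\downarrow0$ so that the distance is at most $1/n$. For odd $n$, reverse the sign of the second component.

The initial positions converge in $V$ to $u_0=(a_0,0)$. By (a), the even and odd subsequences have limit points that are energy solutions with datum $u_0$. On $(0,t_0)$, the even limits satisfy $\psi\ge\underline\psi$ and the odd limits satisfy $\psi\le-\underline\psi$. These solutions are distinct, and the sequence does not converge. ∎

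## 8. Proof of Theorem 2

Fix a sequence along which $\mu\to0$ and $n\to\infty$; we index it by $n$. In this section $p$ denotes $\varepsilon v$, and $p_j=\langle p,e_j\rangle$. Put $\gamma_n=\Pi_n\gamma(u)\Pi_n$. The generator of $(u,p)$ is $L_n=\varepsilon^{-1}\mathcal H+\varepsilon^{-2}\mathcal S$, where
$$
\mathcal H=\langle p,\mathrm D_u\rangle+\langle\Delta u+\Pi_nf(u),\mathrm D_p\rangle,\qquad\mathcal S=\operatorname{tr}(\gamma_n\mathrm D_p^2)-\langle\gamma_np,\mathrm D_p\rangle .
$$
In $L^2(\pi_n)$, the operator $\mathcal H$ is antisymmetric, and
$$\int\Phi\,\mathcal SF\,d\pi_n=-\int\langle\gamma_n\mathrm D_p\Phi,\mathrm D_pF\rangle\,d\pi_n.$$
The formal adjoint $L_n^*$ is obtained by replacing $(\mathcal H,\gamma_n)$ with $(-\mathcal H,\gamma_n^{\mathsf T})$.

The space $C_c^\infty$ is a core for $L_n$. Indeed, suppose $F\in L^2(\pi_n)$ solves $L_n^*F=F$ in distributions. It is smooth by Hörmander's theorem. Test the equation with $\chi_R^2F$, where $\chi_R=\chi_0(|(u,p)|/R)$. The coefficients of $\mathcal H$ grow linearly, so
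$$\int\chi_R^2F^2\,d\pi_n\le C_{n,\varepsilon}\int_{|(u,p)|\ge R/2}F^2\,d\pi_n.$$
Letting $R\to\infty$ gives $F=0$. The same argument applies to $L_n^*$, which therefore generates the time-reversed stationary process.

**Step 1: tightness.** For $j\le n$, let $\Phi=\varepsilon\langle(\gamma_n+\gamma_n^{\mathsf T})^{-1}e_j,p\rangle$. Then $(L_n+L_n^*)\Phi=-\langle v,e_j\rangle$. Add Itô's formulas for $\Phi$ along the forward and the reversed process. This expresses $\langle u(t)-u(s),e_j\rangle$ as the sum of a forward and a backward martingale increment, each with quadratic variation at most $C|t-s|$.

Under $\pi_n$, every $L^m$ norm of $\langle u,e_j\rangle$ is $O(1/j)$. Hence
$$
\|\langle u(t)-u(s),e_j\rangle\|_{L^m(\Omega)}^2\le C_m\min\big(|t-s|,j^{-2}\big).
$$
Summing with weights $j^{1/2}$ gives, for $m\ge2$,
$$\mathbb E\|u(t)-u(s)\|_{H^{1/4}}^m\le C_m|t-s|^{m/8},\qquad \mathbb E\|u(0)\|_{H^{1/4}}^m\le C_m.$$
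Kolmogorov's criterion gives tightness in $C([0,T];H)$.

**Step 2: weak convergence of resolvents.** Let $\mathfrak m$ be the standard Gaussian measure on $\mathbb R^{\mathbb N}$. We regard $L^2(\pi_n)$ as a subspace of $L^2(\nu\otimes\mathfrak m)$, by composing with $\Pi_n$. Integration against $\pi_n$ becomes integration against $\nu\otimes\mathfrak m$ with a density. These densities are uniformly bounded above and below, and they tend to $1$ pointwise.

Let $\Psi\in L^2(\nu)$, and let $\Psi_n\in L^2(\pi_n)$ converge to $\Psi$. Put $F_n=(1-L_n)^{-1}\Psi_n$ and $\Xi_n=\varepsilon^{-1}\mathrm D_pF_n$. The core property gives
$$
\int\big(F_n^2+\langle\gamma_n\Xi_n,\Xi_n\rangle\big)d\pi_n=\int\Psi_nF_n\,d\pi_n. \tag{26}
$$
It also gives, for smooth $\Phi$ with polynomially bounded derivatives,
$$
\int\big(F_n\Phi+\varepsilon^{-1}F_n\mathcal H\Phi+\varepsilon^{-1}\langle\gamma_n\mathrm D_p\Phi,\Xi_n\rangle\big)d\pi_n=\int\Psi_n\Phi\,d\pi_n. \tag{27}
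$$
By (26), along a subsequence $F_n\rightharpoonup F$ and $\Xi_n\rightharpoonup\Xi$ weakly in $L^2$. By the Gaussian Poincaré inequality in $p$, the limit $F$ depends only on $u$. Let $\bar\Xi(u)=\int\Xi\,d\mathfrak m$.

Let $\varphi(u)$ be cylindrical. Take $\Phi=\varphi$ in (27) and integrate by parts in $p$. In the limit,
$$
\int\big(F\varphi+\langle\bar\Xi,\mathrm D\varphi\rangle\big)d\nu=\int\Psi\varphi\,d\nu. \tag{28}
$$
Next take $\Phi=\varepsilon\varphi(u)p_j$. Let $b_j=-\lambda_j\langle u,e_j\rangle+\langle f(u),e_j\rangle$, the logarithmic derivative of $\nu$ along $e_j$. In the limit,
$$
-\int F\,(\partial_j\varphi+b_j\varphi)\,d\nu=\int\varphi\,\langle e_j,\gamma(u)^{\mathsf T}\bar\Xi\rangle\,d\nu. \tag{29}
$$
Thus $F$ has the weak gradient $X=\gamma(u)^{\mathsf T}\bar\Xi\in L^2(\nu;H)$.

This implies $F\in\mathbb D$ and $\mathrm DF=X$. Indeed, (29) extends to $\varphi\in C_b^1(H)$. Dividing $\varphi$ by $d\nu/d\nu_0$ reduces the claim to the case $\nu=\nu_0$. In that case $\mathbb E[F\mid\Pi_ku]$ has finite-dimensional weak gradient $\mathbb E[\Pi_kX\mid\Pi_ku]$. These functions belong to $\mathbb D$, and they converge in $\mathbb D$ by martingale convergence.

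Hence $\bar\Xi=A(u)^{\mathsf T}\mathrm DF$, and (28) says that $F=(1-\mathcal L)^{-1}\Psi$.

**Step 3: strong convergence.** By density, (28) holds with $\varphi=F$. So the right side of (26) tends to
$$\int\big(F^2+\langle\gamma(u)\bar\Xi,\bar\Xi\rangle\big)d\nu.$$
The multiplication operators $\gamma(\Pi_nu)$ converge boundedly and strongly to $\gamma(u)$. Weak lower semicontinuity and Jensen's inequality in $p$ therefore give
$$
\liminf_n\int\langle\gamma_n\Xi_n,\Xi_n\rangle\,d\pi_n\ge\int\langle\gamma(u)\bar\Xi,\bar\Xi\rangle\,d\nu .
$$
It follows that $\limsup_n\int F_n^2\,d\pi_n\le\int F^2d\nu$, so $F_n\to F$ strongly.

**Step 4: conclusion.** By the Trotter–Kurtz theorem [EK, Theorem 1.6.1], strong resolvent convergence implies that $e^{tL_n}\Psi_n\to e^{t\mathcal L}\Psi$ whenever $\Psi_n\to\Psi\in L^2(\nu)$.

Let $\varphi_0,\dots,\varphi_k\in C_b(H)$ and $t_0<\dots<t_k$. The Markov property and induction give
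$$
\mathbb E\prod_{i=0}^k\varphi_i(u_{\mu,n}(t_i))\longrightarrow\int\varphi_0\,e^{(t_1-t_0)\mathcal L}\Big(\varphi_1\cdots e^{(t_k-t_{k-1})\mathcal L}\varphi_k\Big)d\nu .
$$
These are the finite-dimensional distributions of the claimed Markov process. Together with Step 1, this proves Theorem 2. ∎
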